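\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Prob}{\mathsf{P}}
\DeclareMathOperator{\PoA}{\mathsf{PoA}}
\DeclareMathOperator{\TPoA}{\mathsf{TPoA}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}

\title{Omniscient Tolling and Pure Equilibria\\ in Atomic Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study atomic congestion games in which a planner sets a congestion-dependent toll on each resource, subject to the perceived costs remaining nonnegative and nondecreasing. The planner knows the whole game and has unlimited computational power. For every class of semi-convex costs, we determine the best price of anarchy that this planner can guarantee over pure Nash equilibria. It equals the supremum of $\E[P_k\,c(P_k)]/(k\,c(k))$ over the costs $c$ in the class and the integers $k\ge1$, where $P_k$ is Poisson with mean $k$. This value was known to be achievable, and to be optimal among efficiently computable tolls under complexity assumptions. We show, with no such assumption, that better tolls do not exist: we construct games that retain an inefficient pure equilibrium under every choice of tolls. For affine costs the value is $2$, which closes the gap between $6/5$ and $2$ left by Caragiannis, Kaklamanis, and Kanellopoulos. For polynomials of degree $d$ it is the $(d+1)$-st Bell number.
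\end{abstract}

\section{Introduction}

In the congestion games of \citet{Ros73}, finitely many players select sets of resources, and each resource becomes more costly as more players use it. The players may be drivers choosing roads, jobs choosing machines, or firms choosing production facilities. Each of them disregards the cost imposed on the others, so an equilibrium can be much more expensive than a centrally planned allocation. The price of anarchy (PoA) of \citet{KP99} measures this loss as the ratio between the social cost of the worst equilibrium and the optimal one.

The classical remedy, which goes back to \citet{Pig20}, is to charge for the use of resources. When players are infinitesimal, marginal cost tolls restore efficiency \citep{BMW56}. With indivisible players it is still easy to turn the optimum into an equilibrium. However, the tolled game usually has other equilibria, and a planner who wants a guarantee must eliminate all the bad ones.

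What a planner can achieve may depend on information and on computation. One planner may see only the cost function of the resource being priced. Another may see the entire game but be confined to polynomial time. Both cases are well understood. In this paper we consider an \emph{omniscient planner}, who knows the entire game, can solve it to optimality, and can design a separate toll schedule for every resource. The tolls remain anonymous: all the users of a resource pay the same amount. This planner is the benchmark that tells us which losses are inherent in tolling, and which are due to a lack of data or computing power.

One might expect an omniscient planner to come close to full efficiency, at least for pure equilibria. The planner can close the resources that the optimum does not use, penalize any load above the optimal one, and rank the penalties so as to resolve conflicts one at a time. For affine costs and constant tolls, \citet{CKK10} showed that the best guarantee for pure equilibria lies between $6/5$ and $2$. To our knowledge this gap has remained open since the conference version of their paper in 2006.

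\subsection{Our Contribution}

We close this gap and answer the corresponding question for congestion-dependent tolls and general costs. For a class $\cC$ of cost functions, the \emph{tolled price of anarchy} $\TPoA(\cC)$ is the supremum, over games with costs in $\cC$, of the smallest pure PoA that tolls can induce. Our main result, Theorem~\ref{th:main}, states that for every class of semi-convex costs
\begin{equation}\label{eq:rho}
\TPoA(\cC)=\rho(\cC):=\sup_{c\in\cC}\ \sup_{k\in\N_+}\frac{\E[P_k\,c(P_k)]}{k\,c(k)},
\end{equation}
where $P_k$ is a Poisson variable with mean $k$.

The constant $\rho(\cC)$ and the upper bound are due to \citet{PG24}. Our contribution is the lower bound. We exhibit games with identical resources in which \emph{every} choice of tolls leaves a pure equilibrium whose cost is almost $\rho(\cC)$ times the optimum, or more. The tolls may be arbitrarily large and steep, may differ across resources, and may include subsidies. We only require that the perceived costs be nonnegative and nondecreasing.

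For affine costs we obtain the value $2$, both for constant and for congestion-dependent tolls (Corollary~\ref{co:affine}). For polynomial costs we obtain the Bell numbers (Corollary~\ref{co:poly} and Table~\ref{ta:values}). Two general conclusions follow. First, unlimited computation does not improve the planner's worst-case guarantee, because $\rho(\cC)$ can be approached in polynomial time \citep{PG24}. Second, the guarantee is the same for pure, mixed, correlated, and coarse correlated equilibria (Theorem~\ref{th:robust}).

Theorem~\ref{th:ext} extends the lower bound to a planner who can divide the players into any fixed number of classes and add a different surcharge for each class. It also covers nonmonotone tolls that obey a bound fixed in advance.

\begin{table}[ht]
\centering
\begin{tabular}{crrr}
\toprule
Degree & No tolls & Optimal local tolls & Omniscient planner\\
\midrule
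1 & 2.50 & 2.012 & 2\\
2 & 9.58 & 5.101 & 5\\
3 & 41.54 & 15.551 & 15\\
4 & 267.64 & 55.452 & 52\\
\bottomrule
\end{tabular}
\caption{Worst-case pure PoA for polynomial costs. The second and third columns are from \citet{ADGMS11} and \citet{PCFM21}. The values in the last column were known as upper bounds, and we prove that they are exact.}
\label{ta:values}
\end{table}

\subsection{Related Work}

Several earlier results give the same constants as ours in weaker senses. We describe them here and explain the differences.

\subsubsection{Tolls for affine and polynomial costs.}
Without tolls, the PoA is $5/2$ for affine costs \citep{CK05,AAE13}, and its exact value for polynomials was found by \citet{ADGMS11}. For affine costs, \citet{CKK10} constructed constant tolls with PoA at most $2$ and proved that this is tight for \emph{mixed} equilibria. For pure equilibria their lower bound is $6/5$. The mixed bound already arises in games whose pure equilibria are all optimal (Example~\ref{ex:links}), so it carries no information about pure equilibria.

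\citet{BV19} introduced congestion-dependent tolls that achieve the Bell numbers for polynomial costs. They also gave matching lower bounds, but only under additional assumptions. \citet{PCFM21} determined the optimal \emph{local} tolls, which depend only on the cost function of the resource. Such tolls must treat identical resources identically, whereas our planner need not.

\subsubsection{Tolls for general costs and computational barriers.}
The closest work is \citet{PG24}. These authors proved that, for semi-convex costs, it is NP-hard to approximate the optimum within any factor below $\rho(\cC)$, and that tolls with PoA at most $\rho(\cC)+\varepsilon$ can be computed in polynomial time. Their tolls are therefore optimal among tractable interventions. Following \citet{Rou14}, the hardness result yields a lower bound for the pure equilibria of efficiently computable tolls, provided that $\mathsf{NP}\ne\mathsf{coNP}$.

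This argument does not apply to an omniscient planner, whose tolls may encode the optimum. Indeed, Example~\ref{ex:private} gives a family of games that is as hard to approximate as the general one, and in which tolls achieve full efficiency. Our lower bound concerns the existence of good tolls and uses no complexity assumption.

\subsubsection{Other prior related work.}
Tolls can do much better in special structures. For instance, \citet{FS08} showed that constant tolls enforce the optimum in symmetric games on series-parallel networks with increasing costs. \citet{CCSV26} proved impossibility results for a planner who has only a prediction of the demand, while our planner knows it exactly.

Poisson moments appear in the rounding algorithms of \citet{MS18}. They also appear in \citet{CSSS19}, where players participate with independent probabilities: costs are replaced by their binomial expectations, and a Poisson limit produces the Bell numbers. Our cost estimate uses the same passage to the limit, with the random presence of a player simulated by deterministic sets of resources. These sets play the role of the partition systems of \citet{Fei98}, which \citet{PG24} adapted to congestion games. The main new ingredient here is the argument that produces an exact equilibrium for every choice of tolls.

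\subsection{Organization of the Paper}
Section~\ref{se:model} introduces the model. Section~\ref{se:general} contains the tight bound for general costs and its extensions, and Section~\ref{se:poly} evaluates it for affine and polynomial costs. Section~\ref{se:concl} discusses open questions. The longer proofs are in Appendix~\ref{se:proofs}, and Appendix~\ref{se:symbols} lists the main symbols.

\section{Tolled Congestion Games and the Price of Anarchy}\label{se:model}

\subsection{Atomic Congestion Games}

Let $\N=\{0,1,\dots\}$ and $\N_+=\N\setminus\{0\}$. An \emph{atomic congestion game} $\Gamma$ has a finite set $\cN$ of players and a finite set $\cE$ of resources. Player $i$ chooses a strategy $s_i$ from a family of nonempty subsets of $\cE$. In a profile $s$, the \emph{load} $x_e(s)$ is the number of players whose strategy contains $e$. Each resource has a cost function $c_e:\N_+\to(0,\infty)$. We write $\varphi_e(x)=x\,c_e(x)$ for its total cost, with $\varphi_e(0)=0$, and we drop the index when a single cost $c$ is involved. The \emph{social cost} is
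\[
C(s)=\sum_{e\in\cE}\varphi_e(x_e(s)),
\]
and $s^*$ denotes a profile that minimizes it.

A cost $c$ is \emph{semi-convex} if it is positive and nondecreasing, and $\Delta\varphi(x):=\varphi(x+1)-\varphi(x)$ is nondecreasing on $\N$. This is the assumption of \citet{PG24}, and we make it throughout. It holds for all nonzero polynomials with nonnegative coefficients.

\subsection{Tolled Congestion Games}

A \emph{toll scheme} $\tau$ assigns a function $\tau_e:\N_+\to\mathbb R$ to every resource. The \emph{perceived cost} of $e$ is $f_e=c_e+\tau_e$, and player $i$ minimizes
\[
C_i^\tau(s)=\sum_{e\in s_i}f_e(x_e(s)).
\]
Tolls are transfers and do not enter the social cost. A \emph{pure Nash equilibrium} is a profile in which no player $i$ can lower $C_i^\tau$ by a unilateral deviation. Such a deviation changes $C_i^\tau$ by the same amount as the potential
\begin{equation}\label{eq:potential}
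\Phi(s)=\sum_{e\in\cE}\sum_{y=1}^{x_e(s)}f_e(y),
\end{equation}
so pure equilibria exist \citep{Ros73}. We let $\PoA(\Gamma,\tau)$ be the largest value of $C(s)/C(s^*)$ over the pure equilibria $s$ of the tolled game.

\begin{definition}
A toll scheme is \emph{admissible} if every $f_e$ is nonnegative and nondecreasing. The \emph{tolled price of anarchy} of a game and of a class of costs are
\[
\TPoA(\Gamma)=\inf_{\tau\text{ admissible}}\PoA(\Gamma,\tau),
\qquad
\TPoA(\cC)=\sup_{\Gamma}\TPoA(\Gamma),
\]
where the supremum is over all games whose costs belong to $\cC$.
\end{definition}

The tolls are chosen after the game. The next two examples show that lower bounds on $\TPoA$ follow neither from mixed equilibria nor from hardness of approximation.

\begin{example}[cf.\ \citealp{CKK10}]\label{ex:links}
Let $n$ players choose among $n$ parallel links with cost $c(x)=x$. Without tolls every pure equilibrium is optimal and has cost $n$, so $\TPoA(\Gamma)=1$. Under any tolls the game is symmetric, and hence has a symmetric mixed equilibrium \citep{Nas51}. If link $e$ is chosen with probability $v_e$, the expected social cost is $\sum_e\bigl(nv_e+n(n-1)v_e^2\bigr)\ge 2n-1$.
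\end{example}

\begin{example}\label{ex:private}
Take any game with affine costs. Append to each strategy of each player a new private resource of cost $\delta x$. All social costs increase by $\delta|\cN|$, so for small $\delta$ the optimum is as hard to approximate as before. Now put a large constant toll on every private resource that the optimum does not use. The optimum becomes the only equilibrium, and the new game has tolled price of anarchy $1$.
\end{example}

\section{Optimal Tolls and Price of Anarchy with General Costs}\label{se:general}

\subsection{The Upper Bound}

The results of this subsection are due to \citet{PG24}. We include a short derivation to keep the paper self-contained. Let $X_{j,q}$ be binomial with parameters $j$ and $q$, and let $P_v$ be an independent Poisson variable with mean $v$. For $k\in\N$ and $x\in\N_+$, define
\begin{equation}\label{eq:fk}
f^{k}(x)=\int_0^1\E\bigl[\Delta\varphi(X_{x-1,q}+P_{k(1-q)})\bigr]\,dq .
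\end{equation}
This is the semigroup solution of the Stein--Chen equation \citep{Che75,Bar88}.

\begin{lemma}\label{le:stein}
Let $c$ be semi-convex with $\rho(\{c\})<\infty$. Then $f^k$ is finite and nondecreasing, $f^k\ge c$, and
\begin{equation}\label{eq:stein}
x\,f^k(x)-k\,f^k(x+1)=\varphi(x)-\E[\varphi(P_k)]\qquad\text{for all }x\in\N,
\end{equation}
where the first term is zero for $x=0$.
\end{lemma}

\begin{proof}
The series $\sum_j\varphi(j)v^j/j!$ converges for all $v$, and so do its derivatives $\sum_j\varphi(i+j)v^j/j!$. Hence $v\mapsto\E[\varphi(i+P_v)]$ is finite and smooth, with derivative $\E[\Delta\varphi(i+P_v)]$. It follows that $\psi(q)=\E[\varphi(X_{x,q}+P_{k(1-q)})]$ satisfies
\[
\psi'(q)=x\E\bigl[\Delta\varphi(X_{x-1,q}+P_{k(1-q)})\bigr]-k\E\bigl[\Delta\varphi(X_{x,q}+P_{k(1-q)})\bigr].
\]
Integrating over $[0,1]$ gives \eqref{eq:stein}. Since $\Delta\varphi$ is nondecreasing, $f^k(x)$ is nondecreasing in both $x$ and $k$. Finally, \eqref{eq:stein} with $k=0$ gives $f^0=c$.
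\end{proof}

Recall that a \emph{coarse correlated equilibrium} is a random profile $s$ such that $\E[C_i^\tau(s)]\le\E[C_i^\tau(s_i',s_{-i})]$ for every player $i$ and every fixed strategy $s_i'$. The next proof is a smoothness argument in the sense of \citet{Rou15}.

\begin{proposition}[\citealp{PG24}]\label{pr:upper}
Every game with costs in $\cC$ has nonnegative admissible tolls under which all coarse correlated equilibria satisfy $\E[C(s)]\le\rho(\cC)\,C(s^*)$.
\end{proposition}

\begin{proof}
We may assume that $\rho(\cC)<\infty$. Put $k_e=x_e(s^*)$, let $f_e$ be given by \eqref{eq:fk} for the cost $c_e$ and the parameter $k_e$, and set $\tau_e=f_e-c_e$. Adding the equilibrium conditions for the deviations $s_i^*$, and using the monotonicity of $f_e$, we get
\[
\E\Bigl[\sum_e x_e(s)f_e(x_e(s))\Bigr]\le\E\Bigl[\sum_e k_e f_e(x_e(s)+1)\Bigr].
\]
By \eqref{eq:stein}, this yields $\E[C(s)]\le\sum_e\E[\varphi_e(P_{k_e})]\le\rho(\cC)\,C(s^*)$.
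\end{proof}

\subsection{Tight Bounds for Pure Equilibria}

Our main result is that no other choice of admissible tolls improves on this guarantee.

\begin{theorem}\label{th:main}
For every class $\cC$ of semi-convex costs, $\TPoA(\cC)=\rho(\cC)$. The supremum is approached by games in which all resources have the same cost function.
\end{theorem}

We first describe the games. Fix a semi-convex cost $c$ and integers $k\ge1$ and $m\ge\max\{7,k\}$. Set
\begin{equation}\label{eq:param}
B=2km^3,\qquad Q=Bm(m-4),\qquad G=Bm(m-3),\qquad n=m^4L,
\end{equation}
where $L\ge G$ is an integer. For Theorem~\ref{th:main} one can take $L=G$. All resources have cost $c$, and they are grouped as follows.
\begin{itemize}
\item A \emph{cell} has one resource for each $m$-element subset of $\{1,\dots,m^2\}$. For $\ell=1,\dots,m^2$, the resources whose subset contains $\ell$ form a \emph{part} of the cell. Thus a cell has $m^2$ overlapping parts, each resource lies in exactly $m$ of them, and each part contains a fraction $1/m$ of the cell.
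\item A \emph{block} is the disjoint union of $m$ cells. It contains $m^3$ parts.
\item A \emph{zone} is the disjoint union of $B$ blocks. The set $\cE$ is the disjoint union of $n$ zones.
\end{itemize}
There are $kn$ players, and each zone is assigned to $k$ of them, called its \emph{owners}. A player can either \emph{stay home}, which means using all the resources of her own zone, or \emph{roam}, which means using the union of any $Q$ parts taken from $Q$ distinct blocks. The roaming strategies are the same for all players. We call this game $\Gamma_m$.

When everybody stays home, all loads equal $k$. A roaming strategy has $1-4/m$ times as many resources as a zone, but roaming players cannot avoid overlapping with each other. The theorem rests on two facts: tolls cannot stop most players from roaming, and roaming is expensive.

\begin{proposition}\label{pr:equil}
Suppose that the perceived costs in $\Gamma_m$ are nonnegative and satisfy
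\begin{equation}\label{eq:mono}
f_e(x)\ge f_e(y)\qquad\text{for all }e\in\cE,\quad 1\le y\le G,\quad x\ge L.
\end{equation}
Then the tolled game has a pure Nash equilibrium in which at least a fraction $1-1/m$ of the players roam.
\end{proposition}

\begin{proposition}\label{pr:cost}
Let $Y_m$ be the number of elements of $\{1,\dots,k(m-6)\}$ in a uniformly random $m$-element subset of $\{1,\dots,m^2\}$. If at least a fraction $1-2/m$ of the players roam in a profile $s$ of $\Gamma_m$, then
\[
\frac{C(s)}{C(s^*)}\ge\frac{\E[\varphi(Y_m)]}{\varphi(k)}.
\]
Moreover, $\liminf_{m\to\infty}\E[\varphi(Y_m)]\ge\E[\varphi(P_k)]$.
\end{proposition}

Both proofs are in Appendix~\ref{se:proofs}, and we outline the first one here. Given the tolls, we single out the few zones that contain many blocks where a large load is cheap. We force the owners of all other zones to roam, and we minimize the potential under this constraint. It remains to show that none of these owners wants to go home.

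Since the roaming players are interchangeable, the parts that they hold can be moved individually and then redistributed among them. Whatever the tolls, the cheapest part of a cell costs at most $1/m$ times the whole cell. So, as long as a part can be moved into a cell, the cell costs at least $m$ times as much as that part, and going home does not pay. This reasoning fails for a block that every roaming player already uses, because no further part can be brought into it. Such a block contains a heavily used part, whose price is high unless the block is one of the cheap ones. A separate exchange argument bounds the total cost of each roaming player and completes the comparison.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{pr:upper} gives $\TPoA(\cC)\le\rho(\cC)$. Conversely, fix $c\in\cC$ and $k\ge1$. Every admissible scheme satisfies \eqref{eq:mono}, so Propositions~\ref{pr:equil} and~\ref{pr:cost} give
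\[
\TPoA(\cC)\ge\liminf_{m\to\infty}\TPoA(\Gamma_m)\ge\frac{\E[\varphi(P_k)]}{\varphi(k)}.
\]
This includes the case where the last expectation is infinite. Now take the supremum over $c$ and $k$.
\end{proof}

\subsection{Extension to Mixed and Correlated Equilibria}

Define $\TPoA^{\mathsf{mix}}$, $\TPoA^{\mathsf{cor}}$, and $\TPoA^{\mathsf{coa}}$ as we defined $\TPoA$, using the expected social cost of mixed, correlated, and coarse correlated equilibria, respectively. The planner may use different tolls for each solution concept. By Example~\ref{ex:links}, these quantities can differ from $\TPoA$ in a given game. Their worst cases nevertheless coincide.

\begin{theorem}\label{th:robust}
For every class $\cC$ of semi-convex costs,
\[
\TPoA(\cC)=\TPoA^{\mathsf{mix}}(\cC)=\TPoA^{\mathsf{cor}}(\cC)=\TPoA^{\mathsf{coa}}(\cC)=\rho(\cC).
\]
\end{theorem}

\begin{proof}
The four sets of equilibria are nested, so the first four quantities are nondecreasing from left to right. The first equals $\rho(\cC)$ by Theorem~\ref{th:main}, and the fourth is at most $\rho(\cC)$ by Proposition~\ref{pr:upper}.
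\end{proof}

\subsection{Extension to Differentiated and Nonmonotone Tolls}

Tolls often depend on the category of the user. In a \emph{scheme with $r$ classes}, the planner chooses $\tau$, a partition of the players into at most $r$ classes, and surcharges $\sigma_e^a\ge0$. A player of class $a$ perceives the cost $f_e(x)+\sigma_e^a$ on resource $e$. With one class per player, the planner achieves full efficiency by pricing each player $i$ out of all resources outside $s_i^*$. A bounded number of classes, in contrast, gives no improvement in the worst case.

\begin{theorem}\label{th:ext}
Let $c$ be semi-convex, let $r\ge1$, and let $M<\rho(\{c\})$.
\begin{enumerate}
\item[(a)] There is a game, with cost $c$ on every resource, in which every scheme with $r$ classes and admissible $\tau$ has a pure equilibrium of social cost greater than $M\,C(s^*)$.
\item[(b)] If $c$ is unbounded and a function $T:\N_+\to[0,\infty)$ is given, the game can be chosen so that the same conclusion also holds for every $\tau$ with $0\le\tau_e\le T$, whether or not it is admissible.
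\end{enumerate}
\end{theorem}

The proof, given in Appendix~\ref{se:proofs}, applies the argument of Proposition~\ref{pr:equil} to one class at a time.

\section{Price of Anarchy with Affine and Polynomial Costs}\label{se:poly}

\subsection{Tight Bounds for Affine Costs}

Let $\cC_{\mathsf{aff}}$ be the class of costs $c(x)=ax+b$ with $a,b\ge0$ and $a+b>0$. For this class the tolls of Proposition~\ref{pr:upper} do not depend on the load, so we also obtain the answer for constant tolls.

\begin{corollary}\label{co:affine}
We have $\TPoA(\cC_{\mathsf{aff}})=2$. The value remains $2$ if the planner is restricted to nonnegative constant tolls. For $c(x)=x$, $k=1$, and $L=G$, the game $\Gamma_m$ has fewer than $2m^9$ players and satisfies $\TPoA(\Gamma_m)\ge2-20/m$.
\end{corollary}

\begin{proof}
We have $\E[\varphi(P_k)]/\varphi(k)=1+a/(ak+b)$, whose supremum is $2$. Formula \eqref{eq:fk} gives $f^k(x)=c(x)+ak$, so the upper bound is achieved by constant tolls. The lower bound applies to them because they are admissible. For the last claim, $n=m^4G<2m^9$, and with $g=m-6$,
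\[
\E[Y_m^2]=\frac gm+\frac{g(g-1)}{m(m+1)}=\frac{(m-6)(2m-6)}{m(m+1)}\ge2-\frac{20}m.\qedhere
\]
\end{proof}

\subsection{Extension to Polynomial Costs}

Let $\mathcal P_d$ be the class of nonzero polynomials of degree at most $d$ with nonnegative coefficients, and let $\mathsf B_j$ be the $j$-th Bell number.

\begin{corollary}\label{co:poly}
We have $\TPoA(\mathcal P_d)=\mathsf B_{d+1}$.
\end{corollary}

\begin{proof}
The moments of $P_k$ are $\E[P_k^j]=\sum_{i=1}^jS(j,i)\,k^i$, where the $S(j,i)$ are the Stirling numbers of the second kind. Hence $\E[P_k^j]\le\mathsf B_jk^j\le\mathsf B_{d+1}k^j$ for $1\le j\le d+1$. By linearity $\rho(\mathcal P_d)\le\mathsf B_{d+1}$, and equality is attained by $c(x)=x^d$ and $k=1$.
\end{proof}

\section{Conclusions}\label{se:concl}

We have determined the best guarantee that admissible tolls can offer for the pure equilibria of atomic congestion games with semi-convex costs. It is the Poisson factor $\rho(\cC)$, which is also the threshold for approximating the optimum in polynomial time. In the worst case, the planner gains nothing from knowing the optimum, from assuming that players do not randomize, or from adding surcharges for a bounded number of user classes.

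Our results leave three questions open. First, the games $\Gamma_m$ are asymmetric and are not routing games. We do not know the tolled price of anarchy of symmetric games or of multicommodity networks. The usual ways of encoding a game in a network add auxiliary links, which the planner can price as in Example~\ref{ex:private}.

Second, we do not cover tolls that both violate monotonicity and are allowed to grow with the size of the game. Condition \eqref{eq:mono} is used in a single step of the proof, but we have not been able to remove it.

Third, for constant tolls and polynomials of degree $d\ge2$, Theorem~\ref{th:main} gives the lower bound $\mathsf B_{d+1}$, and we do not know whether constant tolls attain it. For quadratic costs the answer lies between $5$ and the bound of about $5.33$ in \citet{PCFM21}.

\appendix

\section{Proofs}\label{se:proofs}

We picture a roaming player as placing one \emph{token} on each of her $Q$ parts. The load of a resource is the number of tokens on the parts that contain it, plus the number of owners of its zone who stay home. In particular, the loads do not depend on who holds which token. The following lemma is the wrap-around rule of \citet{McN59}.

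\begin{lemma}\label{le:deal}
Let $t\ge1$. Every placement of $tQ$ tokens on parts, with at most $t$ tokens in each block, is produced by some $t$ roaming strategies.
\end{lemma}

\begin{proof}
List the tokens block by block and deal them cyclically to $t$ players. Each player receives $Q$ tokens. The tokens of a block occupy at most $t$ consecutive positions in the list, so they go to different players.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:equil}]
For a part $A$ and a block $J$, define
\[
\theta(A)=\sum_{e\in A}\sum_{y=1}^{G}f_e(y),
\qquad
\theta(J)=\min\{\theta(A):A\text{ is a part in }J\}.
\]
Among the $nB$ blocks, call \emph{cheap} the $nB/m^2$ blocks with the smallest values of $\theta(J)$, breaking ties arbitrarily. Let $\bar\theta$ be the largest value of $\theta(J)$ over the cheap blocks. Then each cheap block has a part with $\theta(A)\le\bar\theta$, and all parts of the other blocks have $\theta(A)\ge\bar\theta$.

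Call a player \emph{free} if her zone contains more than $B/m$ cheap blocks. There are at most $n/m$ such zones, so at most a fraction $1/m$ of the players are free. Let $s$ minimize the potential $\Phi$ among the profiles in which all players who are not free roam. Write $x_e=x_e(s)$, and let $t$ be the number of roaming players in $s$. Then
\begin{equation}\label{eq:t}
t\ge(1-1/m)\,kn\ge m^3L\ge G.
\end{equation}
By Lemma~\ref{le:deal}, any placement of $tQ$ tokens with at most $t$ in each block can be realized by the same $t$ players, with the others staying home. Therefore:
\begin{equation}\label{eq:min}
\text{no rearrangement of the tokens that leaves at most $t$ in each block decreases $\Phi$.}
\end{equation}

We claim that $s$ is an equilibrium. Since $\Phi$ is an exact potential, the choice of $s$ rules out all profitable deviations of free players, and all profitable deviations to roaming strategies. So fix a player $u$ who is not free, and let $\kappa=C_u^\tau(s)$ be her current cost. We must show that she would pay at least $\kappa$ at home.

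Define the \emph{price} of a token on a part $A$, and the \emph{entry price} of a cell $D$, as
\[
p(A)=\sum_{e\in A}f_e(x_e),
\qquad
p^+(D)=\sum_{e\in D}f_e(x_e+1).
\]
Call a block \emph{full} if it contains exactly $t$ tokens.

\medskip\noindent
\emph{Step 1: $\kappa\le\bar\theta$.}
There are at most $knQ\le knBm^2$ tokens and exactly $nB/m^2$ cheap blocks. Hence some cheap block $J$ contains at most $km^4$ tokens. Counting also the $k$ owners of its zone, every resource in $J$ has load at most
\[
km^4+k\le 2km^4=Bm=G-Q.
\]
Choose a part $A$ in $J$ with $\theta(A)\le\bar\theta$. Remove the $Q$ tokens of player $u$, which decreases $\Phi$ by $\kappa$, and put them all on $A$. The loads on $A$ are now at most $G$. Since the $f_e$ are nonnegative, adding these tokens increases $\Phi$ by at most $\theta(A)$. The block $J$ now holds at most $G\le t$ tokens, and no other block has gained any. By \eqref{eq:min}, $\kappa\le\theta(A)\le\bar\theta$.

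\medskip\noindent
\emph{Step 2: Consider a token on a part $A$, and a cell $D$ that does not contain $A$. If the block of $D$ is not full, or if it contains $A$, then $p^+(D)\ge m\,p(A)$.}
Move the token to a part $A'$ of $D$. In both cases every block still has at most $t$ tokens. Since $A$ and $A'$ are disjoint, \eqref{eq:min} gives
\[
\sum_{e\in A'}f_e(x_e+1)\ge p(A).
\]
Sum this inequality over the $m^2$ parts $A'$ of $D$. Each resource of $D$ is counted $m$ times, so $m\,p^+(D)\ge m^2p(A)$.

\medskip\noindent
\emph{Step 3: A full block that is not cheap contains a token of price at least $\kappa/G$.}
The block has $m^3$ parts and $t$ tokens. By \eqref{eq:t}, some part $A$ carries at least $L$ tokens, so $x_e\ge L$ for all $e\in A$. By \eqref{eq:mono} and Step~1,
\[
p(A)\ge\sum_{e\in A}\frac1G\sum_{y=1}^Gf_e(y)=\frac{\theta(A)}G\ge\frac{\bar\theta}G\ge\frac\kappa G.
\]

\medskip\noindent
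\emph{Step 4: Player $u$ would pay at least $\kappa$ at home.}
Let $J$ be a block of her zone that is not cheap. We select a token of price at least $\kappa/G$ as follows. If $J$ is full, take the token in $J$ given by Step~3. Otherwise, take the most expensive token of $u$, whose price is at least $\kappa/Q\ge\kappa/G$.

At most one cell of $J$ contains the selected token, and at most one cell of $J$ meets the current strategy $s_u$. Let $D$ be any of the remaining cells, of which there are at least $m-2$. If $u$ goes home, she pays exactly $p^+(D)$ for the resources of $D$, and Step~2 gives $p^+(D)\ge m\kappa/G$.

Since $u$ is not free, her zone has at least $(1-1/m)B$ blocks that are not cheap. All perceived costs are nonnegative, so her cost at home is at least
\[
\Bigl(1-\frac1m\Bigr)B\,(m-2)\,\frac{m\kappa}{G}
=\frac{(m-1)(m-2)}{m(m-3)}\,\kappa\ \ge\ \kappa .
\]
Hence $s$ is a pure Nash equilibrium, and \eqref{eq:t} gives the required fraction of roaming players.
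\end{proof}

To bound the social cost, we study a single cell. Let $R$ be a uniformly random $m$-element subset of $\{1,\dots,m^2\}$. If part $\ell$ carries $\mu_\ell$ tokens and nobody else uses the cell, then the average total cost of its resources is
\[
\Psi(\mu)=\E\Bigl[\varphi\Bigl(\sum_{\ell\in R}\mu_\ell\Bigr)\Bigr].
\]
Let $H(g)$ be the minimum of $\Psi(\mu)$ over all $\mu\in\N^{m^2}$ whose entries sum to $g$.

\begin{lemma}\label{le:cell}
The minimum $H(g)$ is attained when the entries of $\mu$ differ by at most one. The function $H$ is nondecreasing and convex on $\N$.
\end{lemma}

\begin{proof}
Extend $\varphi$ by linear interpolation. Then $\Psi$ is convex and invariant under permutations of the coordinates. Suppose that $\mu_i\ge\mu_j+2$. Moving one token from $i$ to $j$ gives a convex combination of $\mu$ and the vector obtained by exchanging $\mu_i$ and $\mu_j$, so it does not increase $\Psi$. This move decreases $\sum_\ell\mu_\ell^2$, so finitely many such moves prove the first claim.

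Write $g=am^2+b$ with $a\in\N$ and $0\le b<m^2$. A minimizer for $g$ has $b$ entries equal to $a+1$ and the rest equal to $a$. A minimizer for $g+1$ is obtained by increasing one entry $\ell$ of value $a$. Since $\Prob(\ell\in R)=1/m$,
\[
H(g+1)-H(g)=\frac1m\E\bigl[\Delta\varphi(am+Z_b)\bigr],
\]
where $Z_b$ counts the marked elements in a uniformly random $(m-1)$-element subset of a set with $m^2-1$ elements, of which $b$ are marked. The variable $Z_b$ is stochastically nondecreasing in $b$ and is at most $m-1$. Hence $am+Z_b$ is stochastically nondecreasing in $g$. As $\Delta\varphi$ is nonnegative and nondecreasing, so are the increments of $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cost}]
The profile in which everybody stays home shows that $C(s^*)\le|\cE|\,\varphi(k)$. There are $nBm$ cells, so the average number of tokens per cell in $s$ is at least
\[
\frac{(1-2/m)\,kn\,Q}{nBm}=\frac{k(m-2)(m-4)}m\ge k(m-6)=:g.
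\]
Ignoring the players who stay home can only lower the social cost. All cells have the same size, so Lemma~\ref{le:cell} and Jensen's inequality, applied to the linear interpolation of $H$, give $C(s)\ge|\cE|\,H(g)$. Since $g\le m^2$, the minimum $H(g)$ is attained by a vector of zeros and ones, and thus $H(g)=\E[\varphi(Y_m)]$. This proves the first claim.

For fixed $j\in\N$ and large $m$,
\[
\Prob(Y_m=j)=\binom mj\prod_{i=0}^{j-1}\frac{g-i}{m^2-i}\ \prod_{i=0}^{m-j-1}\Bigl(1-\frac{g-j}{m^2-j-i}\Bigr).
\]
As $m\to\infty$ we have $g/m\to k$. The binomial coefficient times the first product tends to $k^j/j!$, and the second product tends to $e^{-k}$. So $\Prob(Y_m=j)\to\Prob(P_k=j)$, and the second claim follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
Choose $k$ and then $m$ such that $\E[\varphi(Y_m)]>M\varphi(k)$. Build the game as before, but with $B=2rkm^3$ and $n=rm^4L$. The numbers $Q$ and $G$ are defined from this $B$ as in \eqref{eq:param}. For (a), take $L=G$. For (b), take $L\ge G$ so large that $c(L)\ge c(y)+T(y)$ for all $y\le G$. In both cases, all the toll schemes under consideration have nonnegative perceived costs that satisfy \eqref{eq:mono}. The functions $f_e^a=f_e+\sigma_e^a$ have the same two properties.

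If $a(i)$ denotes the class of player $i$, the tolled game has the exact potential
\[
\Phi(s)+\sum_{i\in\cN}\sum_{e\in s_i}\sigma_e^{a(i)}.
\]
For each class $a$, define $\theta^a$ as in the proof of Proposition~\ref{pr:equil}, with $f_e^a$ in place of $f_e$. Call \emph{$a$-cheap} the $nB/(rm^2)$ blocks with the smallest values of $\theta^a$. Declare a player of class $a$ free if her zone contains more than $B/m$ blocks that are $a$-cheap. For each class there are at most $n/(rm)$ such zones, so this frees at most $kn/m$ players in total. Next, if fewer than $m^3L$ players of a class remain that are not free, declare them free as well. This frees at most $rm^3L=n/m$ further players. Altogether, at most a fraction $2/m$ of the players are free.

Let $s$ minimize the potential among the profiles in which all players who are not free roam. Fix a player $u$ who is not free, let $a$ be her class, and let $t\ge m^3L$ be the number of roaming players of class $a$. Keep the players of the other classes fixed. Adding a token of class $a$ to a part $A$ changes the potential by $\sum_{e\in A}f_e^a(x_e+1)$, and \eqref{eq:min} holds for the tokens of class $a$. Call a block full if it contains $t$ tokens of this class.

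Counting the tokens of all classes, some $a$-cheap block contains at most
\[
\frac{knBm^2}{nB/(rm^2)}=rkm^4
\]
tokens. Its loads are therefore at most $rkm^4+k\le Bm=G-Q$. This is the estimate needed in Step~1. The rest of Step~1 and Steps~2--4 now apply without change to the tokens of class $a$, the costs $f_e^a$, and the $a$-cheap blocks. Hence $u$ does not gain by going home, and $s$ is a pure Nash equilibrium.

At least a fraction $1-2/m$ of the players roam in $s$. The proof of Proposition~\ref{pr:cost} does not use the particular values of $B$ and $n$, so $C(s)>M\,C(s^*)$.
\end{proof}

\section{List of Symbols}\label{se:symbols}

\begin{tabular}{ll}
$B$ & number of blocks in a zone\\
$c_e$, $f_e$, $\tau_e$ & cost, perceived cost, and toll of resource $e$\\
$C$, $C_i^\tau$ & social cost, and perceived cost of player $i$\\
$G$, $L$ & load thresholds, see \eqref{eq:param} and \eqref{eq:mono}\\
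$H(g)$ & least average total cost in a cell with $g$ tokens\\
$k$, $n$ & number of owners of a zone, and number of zones\\
$m$ & number of cells in a block\\
$p(A)$, $p^+(D)$ & price of a token on part $A$, and entry price of cell $D$\\
$P_v$ & Poisson variable with mean $v$\\
$Q$ & number of parts in a roaming strategy\\
$t$ & number of roaming players\\
$\TPoA$ & tolled price of anarchy for pure equilibria\\
$\rho(\cC)$ & Poisson factor, defined in \eqref{eq:rho}\\
$\varphi(x)$ & total cost $x\,c(x)$\\
$\Phi$ & potential, defined in \eqref{eq:potential}
\end{tabular}

\end{document}
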